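\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}

\title[Three prototiles with arbitrarily many facets]
{On the Number of Facets of Convex Tiles:\\ There Is No Bound for Three Prototiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delone proved that the number of facets of a stereohedron is bounded in terms of its dimension. It is an old question whether such a bound needs a symmetry group, or follows from a restriction on the shapes of the tiles alone.

We show that, in a certain fixed dimension, there are tilings with only three convex prototiles in which \emph{every} tile has as many facets as we wish. One of the three can be made to fill all but an arbitrarily small fraction of space. In dimension five we obtain periodic tilings with a bounded number of convex prototiles, all of them with arbitrarily many facets. The case of a single prototile remains open.
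\end{abstract}

\maketitle

\section{Introduction}

This paper is about how many facets the tiles of a convex tiling of Euclidean space can have when they come in few shapes.

A \emph{tiling} of a set in $\R^d$ is a decomposition of it into $d$-dimensional convex polytopes with disjoint interiors, not necessarily face-to-face. Its \emph{prototiles} are its tiles considered up to congruence. A tiling of $\R^d$ is \emph{periodic} if it is invariant under a lattice of rank $d$. A polytope whose congruent copies tile $\R^d$ is a \emph{space-filler}, and it is a \emph{stereohedron} if the copies can be taken to be an orbit of a crystallographic group.

Whether the number of facets of a space-filler is bounded in each dimension is one of the main problems that grew out of Hilbert's 18th problem. It is open already for $d=3$; see the surveys \cite{GS,SZ,Schulte}. The following is known.

\begin{itemize}
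\item In the plane no symmetry is needed. Every tiling with finitely many convex prototiles has a tile with at most six sides \cite{Niven}.

\item In every dimension, symmetry gives a bound. A face-to-face stereohedron that appears in $a$ orientations has at most $2^d(a+1)-2$ facets (Delone \cite{Delone}). For $d=3$ this gives 390, which Tarasov \cite{Tarasov} lowered to 378. More generally, face-to-face tilings with $k$ orbits of tiles fall into finitely many combinatorial types for each $d$ and $k$ \cite{DDH}.

\item Three-dimensional Dirichlet stereohedra have at most 92 facets. This was proved by Sabariego and Santos \cite{SS}, completing work of Bochi\c{s} and Santos \cite{BS}. The best example, due to Engel \cite{Engel}, has 38 facets, and the extensive computer search of Schmitt \cite{Schmitt} did not beat it.

\item If the number of prototiles is allowed to grow there is no bound. For example, $\R^3$ has periodic tilings by combinatorial prisms over an $n$-gon, with a number of prototiles that depends on $n$ \cite{Schulte}.

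\item The Voronoi regions of equally spaced points on a helix are congruent and can have arbitrarily many facets (Erickson \cite{Erickson}). But they are unbounded.
\end{itemize}

The first three items suggest that, in fixed dimension, a tiling with few prototiles must have tiles with few facets. The weakest form of this guess is that \emph{at least one} tile has a number of facets bounded in terms of the dimension and the number of prototiles. We show that even this is false.

\begin{theorem}
\label{thm:five}
There is a constant $k_0$ such that, for every $n$, the space $\R^5$ has a periodic tiling with at most $k_0$ convex prototiles in which every tile has more than $n$ facets.
\end{theorem}

In a higher, but still fixed, dimension three prototiles are enough. This is our main result.

\begin{theorem}
\label{thm:three}
There is a dimension $d_0$ such that, for every $d\ge d_0$ and every $n$, the space $\R^d$ has a tiling by congruent copies of three convex polytopes, each with more than $n$ facets. Given $\varepsilon>0$, the copies of one of them can be required to cover a set of density greater than $1-\varepsilon$.
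\end{theorem}

If only one prototile is required to have many facets, the same method needs just two.

\begin{theorem}
\label{thm:two}
For every $d\ge d_0$ and every $n$, the space $\R^d$ has a tiling by congruent copies of two convex polytopes in which the tiles with more than $n$ facets cover a set of positive density.
\end{theorem}

Thus the finiteness theorem for $k$ orbits of tiles has no analogue for general tilings with $k$ shapes of tiles. A bound for space-fillers valid in all dimensions, if there is one, cannot come from an averaging argument of the planar kind, since such arguments do not distinguish one prototile from three.

Let us also say what is not achieved here. We do not settle the problem for one prototile, nor the question whether Engel's 38 is optimal. Our tilings are not face-to-face, and those in Theorems~\ref{thm:three} and~\ref{thm:two} are not claimed to be periodic. The constants $k_0$ and $d_0$ are effective but large. We do not know whether Theorem~\ref{thm:five} holds in dimension three or four.

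\section{Preliminaries and outline}

\subsection{Products of tiles}

The product of two tilings is a tiling, and the number of facets of a product of polytopes is the sum of the numbers of facets of the factors. Every triangle and every convex quadrilateral is a space-filler of the plane. Space-fillers of different shapes can be merged into one, at the cost of raising the dimension:

\begin{lemma}
\label{lem:merge}
Let $T_1,\dots,T_\kappa$ be space-fillers of $\R^m$, and let $T=T_1\times\dots\times T_\kappa$. Then each $T_j\times \R^{m(\kappa-1)}$ can be tiled by congruent copies of $T$.
\end{lemma}

\begin{proof}
Tile the $\kappa-1$ new factors $\R^m$ with the polytopes $T_k$, $k\neq j$, one in each factor. A permutation of the factors is an isometry.
\end{proof}

\subsection{Outline of the construction}

It is easy to cover most of the plane with translates of a polygon that has many sides, by leaving gaps between them. There are two difficulties in going from there to Theorem~\ref{thm:five}.

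The first is to fill the gaps with a bounded number of shapes. In Section~\ref{sec:planar} we attach an integer, the \emph{charge}, to certain planar regions, and we show that boundedly many shapes suffice when the charge is zero. (The reader may think of it as the net number of disclinations in a crystal that fills the region.) Our gap has charge $-1$. We compensate for this by removing from it a non-convex polygon $\Phi$ whose boundary contributes $+1$. We never tile $\Phi$ itself. Instead, in Sections~\ref{sec:annulus} and~\ref{sec:column} we show that a helical stack of prisms over rotated copies of $\Phi$ can be tiled with just two convex prototiles. As in \cite{Erickson}, these have a screw symmetry of small angle.

The second difficulty is that most of the filling tiles have few facets. In Section~\ref{sec:pinwheel} we take the product of two planes and arrange the pieces in a pinwheel, so that every gap in one plane gets multiplied by a polygon with many sides in the other. The idea of placing a tile along different coordinate directions of a larger space, so that copies fill each other's holes, comes from the work of Gruslys, Leader and Tan \cite{GLT} on tilings of $\Z^d$.

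Finally, in Section~\ref{sec:reduce} we turn all but one of the filling tiles into space-fillers, and apply Lemma~\ref{lem:merge}.

\subsection{Dissection of planar regions}
\label{sec:planar}

We start with a fact of a kind familiar in the theory of dissections.

\begin{lemma}
\label{lem:generators}
Let $a_1,\dots,a_s$ be positive real numbers that span a $\Q$-vector space of dimension $q$. There is a set $\Gamma$ of at most $2q$ positive numbers such that every $a_j$ is a sum of elements of $\Gamma$, with repetitions allowed.
\end{lemma}

\begin{proof}
Take a basis $b_1,\dots,b_q$ with $b_1>0$, and write $a_j=\sum_k c_{jk}b_k$. Let $\delta>0$. For each $k\ge 2$ and each sign, choose $b_k^{\pm}\in(\pm b_k+\Q b_1)\cap(0,\delta)$. Then
\[
a_j=c_jb_1+\sum_{k\ge2}|c_{jk}|\,b_k^{\pm},
\]
where the sign in each term is that of $c_{jk}$, and $c_j$ is rational. If $\delta$ is small enough, all the $c_j$ are positive. Divide $b_1$ and the $b_k^\pm$ by a common denominator of all the coefficients.
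\end{proof}

Let $M$ be a finite set of nonzero vectors in $\R^2$. An \emph{$M$-line} is a line $\langle m,x\rangle=t$ with $m\in M$ and $t\in\Q$. An \emph{$M$-region} is a compact set which is the closure of its interior and whose boundary lies in finitely many $M$-lines.

\begin{lemma}
\label{lem:regions}
For every $r$ there is a number $c(r)$ with the following property. If $|M|\le r$, then the members of any finite family of $M$-regions can be tiled with a common set of at most $c(r)$ prototiles, all of them triangles or parallelograms.
\end{lemma}

\begin{proof}
Rotate the coordinates so that no $M$-line is vertical. The $M$-lines then have equations $x_2=sx_1+t$, where $s$ lies in a set $S$ of at most $r$ slopes and $t$ lies in a $\Q$-subspace $L_0\subset\R$ of dimension at most $r$. Put
\[
L_1=\sum_{s\ne s'\in S}\frac{1}{s-s'}\,L_0,
\qquad
L=L_0+L_1+\sum_{s\in S}sL_1 .
\]
The dimension of $L$ over $\Q$ is at most $r+r^3+r^4$.

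Take a finite arrangement of $M$-lines containing the boundaries of all our regions, and draw the vertical line through each of its vertices. These vertices have their first coordinate in $L_1$. Every region is thus cut into trapezoids with two vertical sides, one of which may be a point. The widths (horizontal extents) of the trapezoids and the lengths of their vertical sides lie in $L$. Apply Lemma~\ref{lem:generators} to those of these numbers that are positive, and let $\Gamma$ be the resulting set.

A cut parallel to the lower side divides each trapezoid into a parallelogram, which contains the shorter vertical side, and a triangle with one vertical side. One of the two may be absent. The parallelogram splits as a grid of parallelograms whose widths and vertical sides are in $\Gamma$. The triangle has width $\gamma_1+\dots+\gamma_l$, with all $\gamma_j\in\Gamma$. Lines parallel to its two non-vertical sides split it into $l$ similar triangles along the vertical side, of widths $\gamma_1,\dots,\gamma_l$, and parallelograms whose sides have widths $\gamma_j$ and $\gamma_k$.

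In each of the three kinds of pieces obtained, the congruence class is determined by at most two elements of $S$ and at most two elements of $\Gamma$. So the number of classes is bounded in terms of $r$.
\end{proof}

The regions we need have sides in too many directions for this lemma to apply. But the direction changes slowly along the boundary, in the following sense. Let $n\ge3$, let $\rho$ be a rotation about the origin, and let $M$ be a set that contains $(1,0)$ and $(0,1)$ and satisfies $\rho^nM=M$. Then $\rho^kM$ makes sense for $k\in\Z/n\Z$.

\begin{definition}
Let $R\subset\R^2$ be a compact connected region bounded by finitely many disjoint simple closed polygonal curves. A \emph{labeling} of $R$ assigns to each side a label $k\in\Z/n\Z$, so that the side lies in a $\rho^kM$-line and the labels of consecutive sides differ by $-1$, $0$ or $1$.

Traverse every boundary curve with $R$ on the left, and add up these increments as integers. The sum, divided by $n$, is the \emph{charge} of the labeling.
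\end{definition}

\begin{lemma}
\label{lem:charge}
Let $|M|\le r$. The members of any finite family of regions that have labelings of charge zero can be tiled with a common set of at most $c(3r)$ prototiles, all of them triangles or parallelograms.
\end{lemma}

\begin{proof}
Let $R$ be one of the regions. We define a map $\varphi$ from $\partial R$ to the circle $\R/n\Z$, in which we write $|a-b|$ for the distance. At the midpoint of each side, $\varphi$ is the label of that side. From one midpoint to the next it changes linearly in each half-side, by half of the increment in each. So $|\varphi-l|\le 1/2$ along a side with label $l$.

The total degree of $\varphi$ is the charge, which is zero. A map of total degree zero from the boundary of a compact connected oriented surface to a circle extends to the surface. Hence we may regard $\varphi$ as a continuous map $R\to\R/n\Z$.

Let $\delta>0$ be rational. For $k=0,\dots,n-1$, let $P_k$ be the union of the closed squares of the grid $\rho^k(\delta\Z^2)$ that meet $\{x\in R:|\varphi(x)-k|\le1/2\}$. The sets $P_k$ cover $R$, and the boundary of $P_k$ lies in $\rho^kM$-lines. By uniform continuity we can take $\delta$ so small that
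\[
|\varphi-k|<1\quad\text{on } R\cap P_k .
\]
Let $Q_k$ be the closure of $\operatorname{int}(R\cap P_k)\setminus(P_0\cup\dots\cup P_{k-1})$. The sets $Q_k$ have disjoint interiors and their union is $R$.

A boundary point of $Q_k$ lies in $R\cap P_k$. It also lies either in the boundary of some $P_l$, or in a side of $R$ with some label $l$. In both cases $|k-l|<2$, so $l\in\{k-1,k,k+1\}$. That is, $\rho^{-k}Q_k$ is an $M'$-region for $M'=\rho^{-1}M\cup M\cup\rho M$. Now apply Lemma~\ref{lem:regions} to all the sets $\rho^{-k}Q_k$, for all the regions $R$ at once.
\end{proof}

\section{Detailed discussion of the construction}

From now on $n\ge3$ is fixed, $N=24n$, and $\rho$ is the counterclockwise rotation of angle $2\pi/N$ about the origin. Thus $\rho^n$ is the rotation of $15^\circ$. For $k\in\Z$ we put
\[
v_k=\rho^k(1,0),\qquad w_k=2v_k .
\]

\subsection{Two tilings of an annulus}
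\label{sec:annulus}

Let $\Omega$ be the closed annulus between the regular $N$-gon with vertices $v_k$ and the one with vertices $w_k$. Consider the two families of segments
\[
e_k=[v_k,w_{k+2n}],\qquad e'_j=[v_j,w_{j+3n}],
\]
and the sets
\[
W_k=\conv(e_k\cup e_{k+1}),\qquad W'_j=\conv(e'_j\cup e'_{j+1}).
\]

\begin{lemma}
\label{lem:annulus}
The sets $W_0,\dots,W_{N-1}$ are convex quadrilaterals that tile $\Omega$, and $e_k$ and $e_{k+1}$ are opposite sides of $W_k$. The same holds for the $W'_j$ and the $e'_j$.
\end{lemma}

\begin{proof}
Let $a$ be $2n$ or $3n$. The vector $w_a-v_0$ has argument between $45^\circ$ and $75^\circ$. The outer normals of the two sides of the inner polygon at $v_0$, and of the two sides of the outer polygon at $w_a$, have arguments between $-3^\circ$ and $48^\circ$. So $w_a-v_0$ makes an acute angle with all four normals. By rotational symmetry, this says that the closed path $v_0,w_a,w_{a+1},v_1$ turns left at each of its vertices. Hence it bounds a positively oriented convex quadrilateral.

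The oriented boundaries of the $N$ rotated copies of this quadrilateral add up to the oriented boundary of $\Omega$. Comparing winding numbers, a generic point is covered once if it is in $\Omega$ and is not covered otherwise.
\end{proof}

We lift both tilings to the universal cover $\widetilde\Omega$ of $\Omega$, keeping the same notation. There the quadrilaterals $W_k$, $k\in\Z$, are all distinct and form an infinite row, and so do the $W'_j$. We identify each single quadrilateral with its projection to the plane.

The segment $e'_j$ has one endpoint in common with $e_j$ and the other with $e_{j+n}$. It is parallel to neither of them, so it does not meet them again, and it lies between them. Consequently
\begin{equation}
\label{eq:cross}
W'_j\subset W_j\cup W_{j+1}\cup\dots\cup W_{j+n}.
\end{equation}
Moreover, $W'_j$ shares its inner side with $W_j$ and its outer side with $W_{j+n}$. By connectedness, its interior meets the interiors of all these $n+1$ quadrilaterals.

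\begin{lemma}
\label{lem:F}
There is an affine function $f$ on $\R^2$, with $0<f<9n$ on $W_0$, such that
\[
F(x)=f(\rho^{-k}x)+k\qquad(x\in W_k,\ k\in\Z)
\]
defines a continuous function on $\widetilde\Omega$. On each $W'_j$ the function $F$ is convex, has $n+1$ domains of linearity, and satisfies $F<j+10n$.
\end{lemma}

\begin{proof}
The length of $e_0$ is $\ell=(5-2\sqrt3)^{1/2}<5/4$. The triangle $0,v_0,w_{2n}$ has area $1/2$, so the line through $e_0$ has an equation $\langle m,x\rangle=1$ with $|m|=\ell$. Let $g$ be the solution of $\rho^{-1}g-g=m$, and let $f(x)=\langle g,x\rangle+b$, with $b$ to be chosen. Writing $f_k(x)=f(\rho^{-k}x)+k$, we have
\[
f_0(x)-f_{-1}(x)=1-\langle m,x\rangle .
\]
This vanishes on $e_0$. It is positive on the side of $e_0$ that contains the origin, which is the left side when going from $v_0$ to $w_{2n}$, and hence is the side of $W_0$. So $F=\max(f_{-1},f_0)$ on $W_{-1}\cup W_0$, and in the same way $F=\max(f_{k-1},f_k)$ on $W_{k-1}\cup W_k$.

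Hence $F$ is continuous. Its restriction to the convex set $W'_j$ is locally convex, and so it is convex. The gradients $\rho^jg,\dots,\rho^{j+n}g$ of its pieces are distinct.

The diameter of $W_0$ is at most $\ell+|w_1-w_0|=\ell+4\sin(\pi/N)$, and $|g|=\ell/(2\sin(\pi/N))$. Since $2\sin(\pi/N)\ge 6/N=1/(4n)$, the oscillation of $f$ on $W_0$ is at most
\[
4n\ell^2+2\ell<\frac{25}{4}\,n+\frac52<9n .
\]
So we can choose $b$ with $0<f<9n$ on $W_0$. Then $F<k+9n$ on $W_k$, and the last claim follows from~\eqref{eq:cross}.
\end{proof}

\subsection{The helical column}
\label{sec:column}

Consider the part of $\widetilde\Omega$ between $e'_0$ and $e_{20n}$. It is contained in $W_0\cup\dots\cup W_{20n-1}$. Since $20n<N$, it projects injectively onto a simple polygon $\Phi\subset\Omega$, with vertices
\[
v_0,\ v_1,\ \dots,\ v_{20n},\ w_{22n},\ w_{22n-1},\ \dots,\ w_{3n}.
\]
What matters about $\Phi$ is that it has $20n$ sides on the inner polygon and only $19n$ on the outer one. Our \emph{column} is
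\[
K=\bigcup_{s\in\Z}\ \rho^{\,s+1-11n}\Phi\times[s,s+1]\ \subset\R^3 .
\]

We tile it by cutting along the graph of $F$, lowered by an amount $t\in[0,9n]$. This parameter will be needed only in Section~\ref{sec:reduce}. For $j,k\in\Z$, let
\begin{align*}
A_j(t)&=\{(x,z): x\in W'_j,\ \ F(x)-t\le z\le j+11n\},\\
B_k(t)&=\{(x,z): x\in W_k,\ \ k-9n\le z\le F(x)-t\}.
\end{align*}
Both are convex polytopes, because $F$ is convex on $W'_j$ and affine on $W_k$. We regard them as subsets of $\R^3$. The screw motion $\sigma(x,z)=(\rho x,z+1)$ sends $A_j(t)$ to $A_{j+1}(t)$ and $B_k(t)$ to $B_{k+1}(t)$.

\begin{lemma}
\label{lem:column}
For each $t\in[0,9n]$, the polytopes $A_j(t)$ and $B_k(t)$, with $j,k\in\Z$, tile $K$.
\end{lemma}

\begin{proof}
We work first in $\widetilde\Omega\times\R$. Let $x$ be interior to both $W'_j$ and $W_k$. By Lemma~\ref{lem:F},
\[
k-9n<F(x)-t<j+11n .
\]
So, on the vertical line over $x$, the polytopes $B_k(t)$ and $A_j(t)$ cover the interval $[k-9n,\,j+11n]$ without overlapping. No other polytope of the two families meets that line.

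Let $s<z<s+1$ with $s\in\Z$, and put $l=s+1-11n$. The point $(x,z)$ is covered if and only if $j\ge l$ and $k<l+20n$, that is, if and only if $x$ lies between $e'_l$ and $e_{l+20n}$. This part of $\widetilde\Omega$ projects injectively onto $\rho^l\Phi$.
\end{proof}

\subsection{Filling the gaps}
\label{sec:gaps}

Let $h\ge10$ be an integer, and let $p=(-10,-10)$. We define four polygons:
\begin{itemize}
\item The rectangle $G=[-10,10]\times[-10,h]$.
\item The convex $(n+3)$-gon $D\subset G$ with vertices $p$, $(10,-10)$, $10v_0,\dots,10v_n$. Its lower side is the lower side of $G$.
\item The convex $(n+4)$-gon $D'=D\cup\bigl(G-(0,h+10)\bigr)$. It is a copy of $G$ with $D$ placed on top of it as a roof.
\item The \emph{gap} $E$, which is the closure of $G\setminus D$. It is a simple polygon, with vertices $p$, $10v_n,\dots,10v_0$, $(10,h)$, $(-10,h)$ in counterclockwise order.
\end{itemize}
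The line through $p$ and $10v_n$ has $D$ below it and the origin above it. Its distance to the origin is
\[
\frac{100(\cos15^\circ-\sin15^\circ)}{|10v_n-p|}\ \ge\ \frac{50\sqrt2}{10+10\sqrt2}\ >\ 2 .
\]
Hence $\Omega$ lies in the interior of $E$, and $K\subset E\times\R$.

Let $c=c(360)$ be the constant of Lemma~\ref{lem:regions}. It depends on neither $n$ nor $h$.

\begin{lemma}
\label{lem:gap}
The closure of $(E\times\R)\setminus K$ has a tiling with at most $c$ prototiles, all of them of the form $Q\times[0,1]$ with $Q$ a triangle or a parallelogram. The tiling is invariant under the vertical translation of length $N$.
\end{lemma}

\begin{proof}
For $l=0,\dots,N-1$, let $R_l$ be the closure of $E\setminus\rho^l\Phi$. This is a connected region bounded by two disjoint polygonal curves. Every horizontal layer of the set to be tiled is a prism of height one over some $R_l$, and the layers repeat with period $N$. By Lemma~\ref{lem:charge}, it is enough to label all the $R_l$ with charge zero, using a set $M$ of at most 120 vectors.

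None of the four lines spanned by
\[
[v_0,v_1],\qquad e_0,\qquad e'_0,\qquad [p,10v_n]
\]
contains the origin, so each has an equation $\langle m,x\rangle=1$. Let $M$ consist of these four vectors $m$, the vector $(1,0)$, and their images under the 24 powers of $\rho^n$. Note that $(0,1)=\rho^{6n}(1,0)$ is in $M$.

In $\partial E$, give the side $[10v_k,10v_{k+1}]$ the label $k$, and give the other four sides the label $0$. To have $R_l$ on the left we must go from $10v_n$ to $10v_0$. Starting from $[p,10v_n]$, whose label is $0\equiv n$, the label decreases by one $n$ times and then stays constant. The sum of increments is $-n$.

In $\partial\Phi$, give the sides $[v_k,v_{k+1}]$ and $[w_k,w_{k+1}]$ the label $k$, and give $e'_0$ and $e_{20n}$ the label $0$. This is a labeling because $3n$, $20n$ and $22n$ are multiples of $n$. To have the exterior of $\Phi$ on the left we must go from $v_0$ to $v_{20n}$ along the inner polygon, and return from $w_{22n}$ to $w_{3n}$ along the outer one. The label increases by one $20n$ times between $e'_0$ and $e_{20n}$, and decreases by one $19n$ times on the way back. The sum of increments is $+n$. For $\rho^l\Phi$ we add $l$ to all these labels, which does not change the sum.

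The two sums cancel, so every $R_l$ has charge zero.
\end{proof}

\subsection{The pinwheel}
\label{sec:pinwheel}

Tile the plane with the translates of $G$ by the lattice $20\Z\times(h+10)\Z$, and number the horizontal rows of rectangles consecutively. Let $U$ be the union of the corresponding translates of $D$. Let $E_0$ and $E_1$ be the unions of the translates of $E$ in the even and in the odd rows, respectively. The sets $U$, $E_0$ and $E_1$ cover the plane and have disjoint interiors. Put
\[
V_0=U\cup E_0,\qquad V_1=U\cup E_1 .
\]
The set $V_0$ consists of the full rectangles in the even rows together with the translates of $D$ in the odd rows, and each of the latter sits on top of one of the former. So $V_0$ is tiled by translates of $D'$. The same is true for $V_1$.

\begin{lemma}
\label{lem:pinwheel}
The following five sets cover $\R^2\times\R^2$ and have disjoint interiors:
\[
U\times U,\qquad V_0\times E_0,\qquad E_1\times V_0,\qquad V_1\times E_1,\qquad E_0\times V_1 .
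\]
\end{lemma}

\begin{proof}
Each of the five is a union of some of the nine products of two sets from $\{E_0,U,E_1\}$, and each of the nine is used exactly once. See Table~\ref{table:pinwheel}.
\end{proof}

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|}
 & E_0 & U & E_1\\
\hline
E_0 & V_0\times E_0 & E_0\times V_1 & E_0\times V_1\\
\hline
U & V_0\times E_0 & U\times U & V_1\times E_1\\
\hline
E_1 & E_1\times V_0 & E_1\times V_0 & V_1\times E_1\\
\hline
\end{array}
\]
\caption{The piece of the pinwheel that contains each product. Rows give the first factor and columns the second}
\label{table:pinwheel}
\end{table}

It follows that $\R^4$ decomposes periodically into congruent copies of $D\times D$ and of $D'\times E$. No copy of $E\times E$ is needed.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
By Lemma~\ref{lem:column} (with $t=0$) and Lemma~\ref{lem:gap}, the set $E\times\R$ has a tiling with at most $c+2$ prototiles. It is invariant under the vertical translation of length $N$, which is $\sigma^N$.

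Multiply the decomposition of $\R^4$ by $\R$. Tile each copy of $D\times D\times\R$ with copies of $D\times D\times[0,1]$. Tile each copy of $D'\times E\times\R$ with the products of $D'$ and the tiles of $E\times\R$. The result is a periodic tiling of $\R^5$ with at most $k_0=c+3$ prototiles. Every tile has $D$ or $D'$ as a factor, so it has more than $n$ facets.
\end{proof}

\subsection{Reducing the number of prototiles}
\label{sec:reduce}

The prisms in Lemma~\ref{lem:gap} are space-fillers, but there is no reason for $A_0(t)$ or $B_0(t)$ to be. We repair this for the second one, by letting $t$ depend on a new variable $y\in\R^2$. Put
\begin{align*}
\widehat A&=\{(x,z,y): x\in W'_0,\ y\in W_0,\ \ F(x)-f(y)\le z\le 11n\},\\
\widehat B&=\{(x,z,y): x\in W_0,\ y\in W_0,\ \ -9n\le z\le f(x)-f(y)\}.
\end{align*}
These are convex polytopes in $\R^5$.

\begin{lemma}
\label{lem:hats}
The set $K\times\R^2$ can be tiled by congruent copies of $\widehat A$ and $\widehat B$. The polytope $\widehat A$ has more than $n$ facets, and $\widehat B$ is a space-filler.
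\end{lemma}

\begin{proof}
For each $y\in W_0$ we have $f(y)\in[0,9n]$, and the sections of $\widehat A$ and $\widehat B$ at $y$ are $A_0(f(y))$ and $B_0(f(y))$. By Lemma~\ref{lem:column}, the images of $\widehat A$ and $\widehat B$ under the powers of $\sigma\times\mathrm{id}$ tile $K\times W_0$. Since the quadrilateral $W_0$ tiles the plane, the first claim follows.

Each of the $n+1$ domains of linearity of $F$ on $W'_0$ gives a facet of $\widehat A$.

The isometry $(x,z,y)\mapsto(y,-z,x)$ sends $\widehat B$ to
\[
\{(x,z,y): x\in W_0,\ y\in W_0,\ \ f(x)-f(y)\le z\le 9n\}.
\]
This polytope and $\widehat B$ together tile $W_0\times[-9n,9n]\times W_0$, which is a product of space-fillers.
\end{proof}

Let $\kappa=c+2$ and $d_0=5\kappa+2$. It is enough to prove the remaining two theorems for $d=d_0$, since we can multiply all tiles by a cube.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
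By Lemmas~\ref{lem:gap} and~\ref{lem:hats}, the set $E\times\R^3$ is tiled by copies of $\widehat A$, copies of $\widehat B$, and copies of at most $c$ polytopes $Q\times[0,1]^3$ with $Q$ a triangle or a parallelogram. All of these except $\widehat A$ are space-fillers of $\R^5$. List them as $T_1,\dots,T_\kappa$, completing the list with cubes, and let $T=T_1\times\dots\times T_\kappa$. By Lemma~\ref{lem:merge}, the set $E\times\R^{5\kappa-2}$ is tiled by copies of $T$ and of $\widehat A\times[0,1]^{5\kappa-5}$.

Now multiply the decomposition of $\R^4$ into copies of $D\times D$ and $D'\times E$ by $\R^{5\kappa-2}$. We get a tiling of $\R^{d_0}$ by congruent copies of
\[
D'\times T,\qquad D'\times\widehat A\times[0,1]^{5\kappa-5},\qquad D\times D\times[0,1]^{5\kappa-2}.
\]
Each of the three has more than $n$ facets.

It remains to estimate densities. Let $Y\subset\R^2$ be the union of the translates of $D\cup\Omega$ by $20\Z\times(h+10)\Z$. Every tile of the second or third kind projects into $Y$ in one of the two planes of the pinwheel. So these tiles cover a set of density at most
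\[
\frac{2\operatorname{area}(D\cup\Omega)}{20(h+10)} .
\]
Neither $D$, $\Omega$ nor $d_0$ depends on $h$, so this is less than $\varepsilon$ when $h$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Here we cancel the charge of $\Phi$ with a fan of triangles, instead of with $D$. The sector $\conv\{0,v_0,\dots,v_n\}$ is a union of $n$ congruent triangles. Its union with $\Phi$ is a simple polygon $\Psi$, whose boundary is that of $\Phi$ with the path $v_0,v_1,\dots,v_n$ replaced by $v_0,0,v_n$. The two new sides lie in $M$-lines, for the set $M$ in the proof of Lemma~\ref{lem:gap}. We give them the label $0$ and keep the other labels. The sum of increments around $\Psi$ is then $19n-19n=0$.

Give the four sides of $G$ the label $0$. The closures of the sets $G\setminus\rho^l\Psi$ have charge zero, so by Lemma~\ref{lem:charge} they can be tiled with a common set of at most $c$ triangles and parallelograms. Adding the triangles of the sectors, the closure of $(G\times\R)\setminus K$ is tiled by prisms of height one over at most $c+1$ such polygons.

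By Lemma~\ref{lem:hats}, $G\times\R^3$ is therefore tiled by copies of $\widehat A$ and of at most $c+2=\kappa$ space-fillers. Translating $G$, so is $\R^5$, and the copies of $\widehat A$ cover a set of density $\operatorname{area}(\Phi)/\operatorname{area}(G)>0$. Lemma~\ref{lem:merge} turns this into a tiling of $\R^{5\kappa}$ by copies of $\widehat A\times[0,1]^{5\kappa-5}$ and of one other polytope. Multiplying by a square we reach dimension $d_0$.
\end{proof}

\end{document}
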